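\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{How fast may a non-motile species produce an attractant?\\
An Osgood criterion for global solvability in planar chemotaxis-haptotaxis systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study parabolic-ODE systems in which cells follow a diffusible signal and a non-diffusible tissue.
The signal is produced at a rate $G(w)$ by a non-motile species $w$ which the cells generate.
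In planar domains, Surulescu and Winkler proved global solvability for linear production under a list of sign and
derivative conditions on the kinetics. We replace these conditions by growth bounds, keeping one structural
assumption on tissue degradation, and we determine how fast $G$ may grow.

\medskip\noindent
Suppose that $1\le sG'(s)/G(s)\le\kappa$ for $s\ge1$. If $\int_1^\infty ds/G(s)=\infty$, then all solutions are global.
If this integral converges, then a member of the class, with parabolic signal equation, has solutions which
blow up in finite time at any prescribed cell mass. Thus $G(s)\simeq s\ln s$ is admissible, whereas
$G(s)\simeq s\ln^{1+\eps}s$ is not.
\end{abstract}

\section{Introduction}

The systems considered in this paper are modelled on
\begin{equation}\label{caf}
\left\{\begin{array}{l}
u_t=D_u\Delta u-\chi\nabla\cdot(u\nabla h)-\xi\nabla\cdot(u\nabla v)+\mu u(1-u-v-w),\\[1mm]
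h_t=D_h\Delta h-h+G(w),\\[1mm]
v_t=-hv+\eta v(1-u-v)+\beta\frac{w}{1+w},\\[1mm]
w_t=u.
\end{array}\right.
\end{equation}
With linear $G$, this was proposed by Surulescu and Winkler \cite{SW} as a description of cancer invasion.
Tumor cells $u$ move up the gradients of an enzyme $h$ and of the tissue density $v$. The enzyme is secreted
by immobile fibroblasts $w$, which are activated by the tumor cells.

\medskip\noindent
{\bf Indirect production and blow-up.}\quad
In the plane, direct linear production of an attractant can cause finite-time blow-up \cite{JL,Nagai}, and in a
parabolic-elliptic setting the linear power is critical \cite{W18}. If linear production is mediated by a non-motile
species, then planar chemotaxis-only systems are globally solvable, and aggregation can occur only in infinite time.
This was found by Tao and Winkler \cite{TW17}; see also \cite{Lau,LS,Soga}. Further blow-up results for indirect
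production concern higher dimensions, with nonlinear diffusion \cite{FLT,LW} or with a diffusing
intermediate \cite{Zhao}.

The work closest to ours is \cite{SW}. Its main theorem asserts global solvability in two dimensions for a class of
chemotaxis-haptotaxis systems with at most linear signal production and with ODEs
\begin{equation}\label{swode}
v_t=-\alpha uv+v\tilde\phi(u,v,w,h)+\Phi(w),\qquad w_t=\beta u+w\tilde\psi(u,v,w,h).
\end{equation}
It requires $\chi,\xi,\alpha,\beta>0$, the inequality $\tilde\phi\le C-cw$ with $c>0$, bounds for $\Phi'$ and for all
first derivatives of $\tilde\phi$ and $\tilde\psi$, and a lower bound for the source in the first equation.
For related planar haptotaxis models in which cells lack logistic damping, global solvability has been shown under
smallness conditions on the mass \cite{JX} or on the haptotactic coefficients \cite{MK}.

Two questions arise from this. Which of the conditions on the kinetics are needed? And is the delay caused by the
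intermediate species strong enough to compensate for superlinear production? We address both for the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=D_u\Delta u-\chi\nabla\cdot(u\nabla h)-\xi\nabla\cdot(u\nabla v)+f(u,v,w,h),& x\in\Omega,\ t>0,\\[1mm]
h_t=D_h\Delta h+g(u,v,w,h),& x\in\Omega,\ t>0,\\[1mm]
v_t=-\alpha uv-k(h)v+\phi(u,v,w,h),& x\in\Omega,\ t>0,\\[1mm]
w_t=\psi(u,v,w,h),& x\in\Omega,\ t>0,\\[1mm]
D_u\partial_\nu u-\xi u\,\partial_\nu v=\partial_\nu h=0,& x\in\pO,\ t>0,\\[1mm]
(u,h,v,w)(x,0)=(u_0,h_0,v_0,w_0)(x),& x\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^2$ is a bounded domain with smooth boundary, $D_u,D_h>0$, $\chi,\xi\in\R$ and $\alpha\ge0$.
With some $\vartheta\in(0,1)$, the data are assumed to satisfy
\begin{equation}\label{init}
0\le u_0,h_0,v_0,w_0\in C^{2+\vartheta}(\bom),\qquad
D_u\partial_\nu u_0-\xi u_0\partial_\nu v_0=\partial_\nu h_0=0\ \text{ on }\pO .
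\end{equation}
Signal production is measured by a nonnegative and nondecreasing $G\in C^3([0,\infty))$ such that, for some $\kappa\ge1$,
\begin{equation}\label{G}
0<G(s)\le sG'(s)\le\kappa G(s)\qquad\text{for all }s\ge1 .
\end{equation}
That is, on $[1,\infty)$ the quotient $G(s)/s$ is nondecreasing and $G(s)/s^\kappa$ is nonincreasing.
Examples are $s\ln^p(e+s)$ and $s(1+s)^p$ with $p\ge0$. For the kinetics we suppose that
\begin{equation}\label{H1}
\left\{\begin{array}{l}
f,g,\phi,\psi\in C^1([0,\infty)^4),\qquad 0\le k\in C^1([0,\infty)),\qquad \sup|k'|<\infty,\\[1mm]
f|_{u=0}\ge0,\qquad g|_{h=0}\ge0,\qquad \phi|_{v=0}\ge0,\qquad \psi|_{w=0}\ge0,
\end{array}\right.
\end{equation}
and that there are constants $C_0$, $C(K)$ and $C(K,\eps)$ such that for all $K>0$ and $\eps>0$,
\begin{equation}\label{H2}
\left\{\begin{array}{ll}
\phi-k(h)v\le C_0(1+v)&\text{on }[0,\infty)^4,\\[1mm]
\max\{f,\psi\}\le C(K)(1+u+w)&\text{if }v\le K,\\[1mm]
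|g|\le C(K)(1+h+G(w))&\text{if }v\le K,\\[1mm]
|\phi|\le\eps u+C(K,\eps)(1+G(w))&\text{if }v\le K.
\end{array}\right.
\end{equation}
No bound is imposed on any derivative of $f,g,\phi$ or $\psi$.

The ODEs have no smoothing effect, so second spatial derivatives of $v$ and $w$ cannot be expected for $C^1$ kinetics.
Put $\lambda:=\xi/D_u$ and $z:=ue^{-\lambda v}$. We call a nonnegative quadruple a {\em strong solution} on $[0,T)$ if
\[
z,h\in W^{2,1}_5(\Omega\times(0,T'))\ \text{ for all }T'<T,\qquad v,w\in C^1([0,T);C^1(\bom)),
\]
and if \eqref{0} holds with its first equation written in the form \eqref{z} below. Classical solutions are strong solutions.

\begin{theo}\label{thm1}
Assume \eqref{G}, \eqref{H1} and \eqref{H2}, and suppose that
\begin{equation}\label{osg}
\int_1^\infty\frac{ds}{G(s)}=\infty .
\end{equation}
Then for all data fulfilling \eqref{init}, the problem \eqref{0} has a unique global strong solution.
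If $f,g,\phi,\psi$ and $k$ are of class $C^3$, then $u,h,v,w\in C^{2,1}(\bom\times[0,\infty))$, and the solution is classical.
\end{theo}

The class studied in \cite{SW} is contained in the case $G(s)=s$. Indeed, with the constant $C_\phi$ from the hypotheses
on $\tilde\phi$ in that paper, take $k(h):=C_\phi-\tilde\phi(0,0,0,h)$ and $\phi:=v\tilde\phi+k(h)v+\Phi$. Those hypotheses
give $k\ge0$, $|k'|\le2C_\phi$ and
\[
|\phi|\le2C_\phi\sqrt{uv+1}+2C_\phi v(v+w+1)+\sup\Phi ,
\]
and the other requirements are immediate. (The condition $g|_{h=0}\ge0$ is written in \cite{SW} only for $u=0$.
We read it for all $u$, since otherwise $h$ may become negative.)

Even for linear $G$ the extension matters. In \eqref{caf} one has $\tilde\phi=-h+\eta(1-v)$, which violates
$\tilde\phi\le C-cw$. The go-or-grow model in the introduction of \cite{SW} is chemorepulsive and contains a term $-hw$
that violates the decay condition on $\tilde\psi_h$. So the hypotheses as stated in the arXiv version of \cite{SW} cover
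neither model. Theorem \ref{thm1} covers both, and \eqref{caf} for all $\mu,\eta,\beta\ge0$ and all $G$ satisfying
\eqref{G} and \eqref{osg}.

Our second result shows that \eqref{osg} cannot be weakened. It concerns the following case of \eqref{0}:
\begin{equation}\label{B}
\left\{\begin{array}{l}
u_t=D_u\Delta u-\chi\nabla\cdot(u\nabla h)-\xi\nabla\cdot(u\nabla v),\\[1mm]
h_t=D_h\Delta h-h+G(w),\\[1mm]
v_t=-\alpha uv-\gamma wv,\\[1mm]
w_t=u.
\end{array}\right.
\end{equation}
For positive coefficients, this system satisfies every assumption of \cite{SW} except the linear bound on signal production.

\begin{theo}\label{thm2}
Let $\Omega=B_R(0)\subset\R^2$, $D_u,D_h,\chi,\alpha>0$ and $\xi,\gamma\ge0$. Suppose that $G$ satisfies \eqref{G} and
$\int_1^\infty ds/G(s)<\infty$. Let $u_0\in C^{2+\vartheta}(\bom)$ be radial and nonnegative, with $u_0\not\equiv0$ and
$\partial_\nu u_0=0$ on $\pO$. Then for each $\eps>0$ there are positive radial $h_0,v_0,w_0$ fulfilling \eqref{init}
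such that the classical solution of \eqref{B} has maximal existence time
\[
\tm\le\frac{\io|x|^2u_0}{2D_u\io u_0}+\eps,
\qquad\text{and}\qquad\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty .
\]
\end{theo}

\begin{cor}
For $\Omega$ and coefficients as in Theorem \ref{thm2}, and for $G$ satisfying \eqref{G}, all solutions of \eqref{B} are
global if and only if \eqref{osg} holds. For $G(s)=s\ln^p(e+s)$ with $p\ge0$, this means $p\le1$.
For $G(s)=s(1+s)^p$, blow-up occurs for every $p>0$.
\end{cor}

Section \ref{s2} treats local solvability. Section \ref{s3} uses the known cancellation between the entropy of $u$ and
the Dirichlet integral of $\sqrt v$ (\cite{CPZ,TW14,SW}). We apply it to an explicit substitute for $v$ which is uniformly
close to $v$ near a hypothetical blow-up time. This avoids differentiating $\phi$ and $\psi$.
In Section \ref{s4} we estimate $\nabla h$ without logarithmic loss and close the energy inequality by means of \eqref{osg}.
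Theorem \ref{thm1} is proved in Section \ref{s5}, and Theorem \ref{thm2} in Section \ref{s6}.

\section{Local existence and basic estimates}\label{s2}

The substitution $z=ue^{-\lambda v}$ is standard in haptotaxis (\cite{FT,SW}). It turns the first equation in \eqref{0}
and its boundary condition into
\begin{equation}\label{z}
(e^{\lambda v}z)_t=\nabla\cdot\big(e^{\lambda v}(D_u\nabla z-\chi z\nabla h)\big)+f,\qquad\partial_\nu z=0,
\end{equation}
or equivalently
\begin{equation}\label{z2}
z_t-D_u\Delta z=(\xi\nabla v-\chi\nabla h)\cdot\nabla z-(\chi\Delta h+\chi\lambda\nabla v\cdot\nabla h+\lambda v_t)z
+e^{-\lambda v}f .
\end{equation}
We write $\|\cdot\|_q$ for the norm in $L^q(\Omega)$. Besides Schauder estimates and Gagliardo-Nirenberg inequalities, we use
two facts on the Neumann heat equation, for fixed $D>0$ and $T<\infty$.

First, let $Q=\Omega\times(t_0,t_1)$ with $0\le t_0<t_1\le T$, let $F\in L^5(Q)$, and let $y_0\in W^{8/5,5}(\Omega)$ with
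$\partial_\nu y_0=0$. Then the Neumann problem $y_t-D\Delta y=F$, $y(t_0)=y_0$ has a unique solution in $W^{2,1}_5(Q)$, and
\begin{equation}\label{mr}
\|y\|_{W^{2,1}_5(Q)}+\sup_t\|y(t)\|_{W^{8/5,5}(\Omega)}+\|\nabla y\|_{C^{1/5,1/10}(\overline Q)}
\le C\big(\|F\|_{L^5(Q)}+\|y_0\|_{W^{8/5,5}(\Omega)}\big)
\end{equation}
with $C$ independent of $t_0$ and $t_1$ (\cite{DHP,LSU}).
Second, for $1\le q\le\infty$ and $0<s\le T$ we have (\cite[Lemma 1.3]{W10})
\begin{equation}\label{sg}
\|e^{sD\Delta}y\|_\infty\le Cs^{-\frac1q}\|y\|_q,\qquad
\|\nabla e^{sD\Delta}y\|_\infty\le Cs^{-\frac12-\frac1q}\|y\|_q .
\end{equation}

\begin{lem}\label{loc}
Assume \eqref{H1} and \eqref{init}. Then \eqref{0} has a unique strong solution on a maximal interval $[0,\tm)$.
If $\tm<\infty$, then
\begin{equation}\label{ext}
\sup_{t<\tm}\Big\{\|(z,h)(t)\|_{W^{8/5,5}(\Omega)}+\|(v,w)(t)\|_{C^1(\bom)}\Big\}=\infty .
\end{equation}
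If the kinetics are of class $C^3$, then $u,h,v,w\in C^{2,1}(\bom\times[0,\tm))$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of nonnegative pairs $(\bar z,\bar h)\in C([0,T_1];C^1(\bom))^2$ of norm at most
$\|(z_0,h_0)\|_{C^1(\bom)}+1$. For small $T_1$, the two ODEs with $u=\bar ze^{\lambda v}$ and $h=\bar h$ have a nonnegative
solution $(v,w)$, bounded in $C^1([0,T_1];C^1(\bom))$ uniformly over $\mathcal S$. Evaluate $f$ and $g$ along these functions.
By \eqref{H1} there is $A>0$, uniform over $\mathcal S$, with $g+A\bar h\ge0$ and $e^{-\lambda v}f+A\bar z\ge0$.
Solve first $h_t-D_h\Delta h=g+A(\bar h-h)$, and then \eqref{z2} with $A(\bar z-z)$ added on the right.
These Neumann problems are linear, with bounded first-order coefficients and zero-order coefficients in $L^5$.
For small $T_1$, \eqref{mr} shows that they are solvable and that $(\bar z,\bar h)\mapsto(z,h)$ is a continuous compact
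self-map of $\mathcal S$. Here nonnegativity follows by testing the divergence forms with negative parts.
Schauder's theorem yields a solution. Since $T_1$ depends only on the norms in \eqref{ext}, that criterion follows.

For uniqueness, let $(\tilde z,\tilde h,\tilde v,\tilde w)$ be the difference of two solutions, and let $N(t)$ be its
squared $L^2$ norm. Write \eqref{z} with $e^{\lambda v}z_t$ on the left, subtract, and test with $\tilde z$.
The only term with an unbounded coefficient is at most $C\|z_{2t}\|_4\|\tilde v\|_2\|\tilde z\|_4$. Hence
\[
\frac d{dt}\io e^{\lambda v_1}\tilde z^2\le C\|\nabla\tilde h\|_2^2+C(1+\|z_{2t}\|_4^2)N .
\]
The other equations give
$\frac d{dt}(\|\tilde h\|_2^2+\|\tilde v\|_2^2+\|\tilde w\|_2^2)+2D_h\|\nabla\tilde h\|_2^2\le CN$,
so that $N\equiv0$ by Gronwall's lemma.

For $C^3$ kinetics, the H\"older continuity of $\nabla z$ and $\nabla h$ passes through the ODEs to $\nabla v$ and $\nabla w$.
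Schauder estimates, applied first to $h$ and then to \eqref{z2}, give $h,z\in C^{2,1}$. The ODEs then give $v,w\in C^{2,1}$.
\end{proof}

From now until the end of Section \ref{s5} we assume \eqref{G}--\eqref{H2} and
\[
T:=\tm<\infty .
\]
Constants may depend on $T$ and on the data. Multiplying $G$ by a constant, we may suppose that $G(1)=1$, so that
$s\le G(s)\le s^\kappa$ for $s\ge1$.

\begin{lem}\label{basic}
There are $K,C>0$ such that in $\Omega\times(0,T)$,
\begin{equation}\label{b1}
v\le K,\qquad v_t\le-\alpha uv+C,\qquad \io u+\io w\le C,
\end{equation}
and such that for $x\in\Omega$ and $0\le t_1\le t<T$,
\begin{equation}\label{b2}
w(x,t)\le C\Big(1+w(x,t_1)+\int_{t_1}^tu(x,s)\,ds\Big).
\end{equation}
\end{lem}

\begin{proof}
The first line of \eqref{H2} gives $v_t\le-\alpha uv+C_0(1+v)$ and hence the statements on $v$. The second line then gives
$\frac d{dt}\io(u+w)\le C\io(1+u+w)$ and $w_t\le C(1+u+w)$. It remains to apply Gronwall's lemma.
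\end{proof}

\section{A quasi-energy inequality for a substitute tissue density}\label{s3}

Our assumptions give no control of $\nabla v$. However, $w$ can be large only at points which have been exposed to many cells,
and at such points the tissue has almost disappeared. Therefore $\phi$ changes $v$ only slightly near the time $T$.

\begin{lem}\label{sub}
Let $\alpha\xi>0$ and $\eps\in(0,1)$. Then there is $t_0\in(0,T)$ such that the solution of
\begin{equation}\label{V}
V_t=-\alpha ze^{\lambda V}V-k(h)V,\qquad V(\cdot,t_0)=v(\cdot,t_0)+\eps,
\end{equation}
satisfies $0<V\le K+1$ and $|v-V|\le3\eps$ in $\bom\times[t_0,T)$.
\end{lem}

\begin{proof}
The first two inequalities are clear. Since $\lambda>0$ we have $z\le u\le e^{\lambda K}z$, and thus $v_t\le-\alpha zv+c_1$
by \eqref{b1}. Fix $t_1<T$ with $c_1(T-t_1)\le\eps$, and put $J(x,t):=\int_{t_1}^tz(x,s)\,ds$.
For any $t_0\in(t_1,T)$ and $t\in[t_0,T)$ we obtain
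\[
v(t)\le Ke^{-\alpha J(t)}+\eps,\qquad
V(t)\le(v(t_0)+\eps)e^{-\alpha(J(t)-J(t_0))}\le Ke^{-\alpha J(t)}+2\eps .
\]
Choose $\Lambda>0$ with $Ke^{-\alpha\Lambda}\le\eps$. If $J(x,t)\ge\Lambda$, then $v(x,t)$ and $V(x,t)$ both lie in $[0,3\eps]$.

If $J(x,t)<\Lambda$, then $\int_{t_1}^tu(x,s)\,ds\le e^{\lambda K}\Lambda$. By \eqref{b2}, $w(x,\cdot)\le c_2$ on $[t_1,t]$,
where $c_2$ does not depend on $x$, $t$ or $t_0$. The last line of \eqref{H2}, with $\eps':=\eps e^{-\lambda K}/\Lambda$, yields
\[
\int_{t_0}^t|\phi|\,ds\le\eps+C(K,\eps')(1+G(c_2))(T-t_0)\le2\eps
\]
once $t_0$ is close enough to $T$. Now $v_t=-\alpha ze^{\lambda v}v-k(h)v+\phi$, where $s\mapsto se^{\lambda s}$ is increasing
and $k\ge0$. Hence $\partial_t|v-V|\le|\phi|$, and $|v-V|\le3\eps$ at $(x,t)$.
\end{proof}

If $\alpha\xi\le0$, we instead put $t_0:=0$ and $V:\equiv0$. In both cases we define, for $t\in[t_0,T)$,
\[
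b:=e^{\lambda(v-V)},\qquad\zeta:=\frac ub=ze^{\lambda V},\qquad\D(t):=1+\io\frac{|\nabla\zeta|^2}{1+\zeta}.
\]
The function $\D$ is continuous, and \eqref{z} becomes
\begin{equation}\label{zeta}
(b\zeta)_t=\nabla\cdot\big(b(D_u\nabla\zeta-\xi\zeta\nabla V-\chi\zeta\nabla h)\big)+f
\end{equation}
with zero flux on $\pO$. In the rest of this section, constants depend on $\eps$ only if they are denoted by $C_\eps$.

\begin{lem}\label{aux}
We have $1/C\le b\le C$, and $|b-1|\le C\eps$ if $\alpha\xi>0$. Moreover,
\begin{equation}\label{gn}
\io(1+\zeta)^q\le C(q)\,\D^{q-1}\qquad\text{for each }q\ge1,
\end{equation}
and
\begin{equation}\label{rest}
\lambda(V-v)_t\le C\eps\zeta+C_\eps(1+h+G(w)).
\end{equation}
\end{lem}

\begin{proof}
The bounds on $b$ follow from \eqref{b1} and Lemma \ref{sub}. They show that $y:=\sqrt{1+\zeta}$ is bounded in $L^2(\Omega)$,
so \eqref{gn} follows from $\|y\|_{2q}^{2q}\le C(q)\|y\|_{W^{1,2}(\Omega)}^{2q-2}\|y\|_2^2$.
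If $\alpha\xi>0$, then
\[
(V-v)_t=\alpha\zeta(bv-V)+k(h)(v-V)-\phi,\qquad|bv-V|\le C\eps .
\]
If $\alpha\xi\le0$, then $\lambda(V-v)_t=\lambda\alpha uv+\lambda k(h)v-\lambda\phi$ with $\lambda\alpha\le0$.
In either case \eqref{rest} follows from \eqref{H2} and $k(h)\le C(1+h)$.
\end{proof}

The errors caused by the passage from $v$ to $V$ can thus be absorbed by the dissipation.

\begin{lem}\label{energy}
Let $B(t):=1+\|h\|_\infty+\|\nabla h\|_\infty+\|G(w)\|_2$. If $\eps$ is sufficiently small, then
\begin{equation}\label{en}
\int_{t_0}^t\D\le C_\eps+C_\eps\int_{t_0}^tB^2\qquad\text{for all }t\in(t_0,T).
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi(s):=(1+s)\ln(1+s)-s\ge0$. Then $\Psi'(s)=\ln(1+s)$ and $s\Psi'(s)-\Psi(s)=s-\ln(1+s)\in[0,s]$.
By \eqref{zeta}, for almost every $t$,
\begin{align}
\frac d{dt}\io b\Psi(\zeta)+D_u\io b\frac{|\nabla\zeta|^2}{1+\zeta}
&=\xi\io\frac{b\zeta}{1+\zeta}\nabla\zeta\cdot\nabla V+\chi\io\frac{b\zeta}{1+\zeta}\nabla\zeta\cdot\nabla h\notag\\
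&\quad+\io f\ln(1+\zeta)+\io b\lambda(V-v)_t\,(\zeta-\ln(1+\zeta)).\label{e1}
\end{align}
The second term on the right is at most $\eps\D+C_\eps\|\nabla h\|_\infty^2$, because $\io\zeta\le C$.
For the last two terms we use $f\le C(1+\zeta+w)$, $w\le1+G(w)$, \eqref{rest} and Young's inequality.
Their sum is at most $C\eps\io(1+\zeta)^2+C_\eps B^2$, and hence at most $C\eps\D+C_\eps B^2$ by \eqref{gn}.

Now let $\alpha\xi>0$. From $V_t=-(\alpha\zeta+k(h))V$ we compute
\begin{equation}\label{e2}
\frac{\xi}{2\alpha}\frac d{dt}\io\frac{|\nabla V|^2}{V}
+\frac{\xi}{2\alpha}\io(\alpha\zeta+k(h))\frac{|\nabla V|^2}{V}
=-\xi\io\nabla\zeta\cdot\nabla V-\frac\xi\alpha\io k'(h)\nabla h\cdot\nabla V .
\end{equation}
The last term is at most $C\io|\nabla V|^2/V+CB^2$. Since $|\frac{b\zeta}{1+\zeta}-1|\le C\eps+\frac1{1+\zeta}$ and $V\le K+1$,
the first terms on the right of \eqref{e1} and \eqref{e2} add up to at most
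\[
C\io\Big(\eps+\frac1{1+\zeta}\Big)|\nabla\zeta||\nabla V|
\le C\eps\D+C\eps\io\zeta\frac{|\nabla V|^2}{V}+C_\eps\io\frac{|\nabla V|^2}{V}.
\]
Define
\[
\F:=\io b\Psi(\zeta)+\frac\xi{2\alpha}\io\frac{|\nabla V|^2}{V},
\]
omitting the second summand if $\alpha\xi\le0$. For small $\eps$, the terms with the factor $C\eps$ are absorbed by the
left-hand sides of \eqref{e1} and \eqref{e2}. This gives $\F'+\D/C\le C_\eps\F+C_\eps B^2$.
As $\F\ge0$ and $\F(t_0)<\infty$, an integration yields \eqref{en}.
\end{proof}

\section{From the Osgood condition to $L^\infty$ bounds for $u$}\label{s4}

We fix $\eps$ and $t_0$ as in Lemma \ref{energy}, and allow all constants to depend on them. With $\ell(s):=G(s)/s$, put
\[
E(t):=1+\int_{t_0}^t\D,\qquad I(t):=1+\int_{t_0}^t\sqrt{\D},\qquad L(t):=\ell\big(E(t)^2\big).
\]
These functions are nondecreasing, of class $C^1$, and equal to $1$ at $t_0$.
In the next estimate it is essential that we interpolate the norms of $u$ before integrating in time.

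\begin{lem}\label{sig}
There is $C>0$ such that $B(t)\le CL(t)I(t)$ for all $t\in(t_0,T)$.
\end{lem}

\begin{proof}
Fix $t$, and abbreviate $E=E(t)$, $I=I(t)$ and $L=L(t)$. By \eqref{b2}, for $s\in[t_0,t]$,
\[
w(\cdot,s)\le\bar w:=c_1\Big(1+\int_{t_0}^tu(\cdot,\sigma)\,d\sigma\Big)
\]
with some $c_1\ge1$. From \eqref{gn} we have $\|u\|_q\le C(q)\D^{1-1/q}$. Thus $\|\bar w\|_2\le CI$ and $\|\bar w\|_{8\kappa}\le CE$.
Where $\bar w\le E^2$ we have $G(\bar w)\le L\bar w$, and elsewhere $G(\bar w)\le\bar w^\kappa\le(\bar w/E)^{2\kappa}$. Hence
\begin{equation}\label{Gw}
G(w(\cdot,s))\le L\bar w+(\bar w/E)^{2\kappa},\qquad\text{where }\ \|(\bar w/E)^{2\kappa}\|_4\le C .
\end{equation}
In particular $\|G(w(\cdot,s))\|_2\le CLI$ for $s\in[t_0,t]$. Duhamel's formula, \eqref{H2}, the first estimate in \eqref{sg}
with $q=2$, and Gronwall's lemma then give $\|h(\cdot,s)\|_\infty\le CLI$ for these $s$.

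By \eqref{H2} and \eqref{Gw}, in $\Omega\times(t_0,t)$ we can therefore write
\[
g(x,s)=\theta(x,s)\Big(p(x)+CL\int_{t_0}^tu(x,\sigma)\,d\sigma\Big)
\qquad\text{with }|\theta|\le1\text{ and }\|p\|_4\le CLI .
\]
For every $y\in L^4(\Omega)$, the second estimate in \eqref{sg} shows that
\[
\int_{t_0}^t\big\|\nabla e^{(t-s)D_h\Delta}\big(\theta(\cdot,s)y\big)\big\|_\infty ds
\le C\int_0^\infty\min\big\{s^{-\frac34}\|y\|_4,\ s^{-\frac54}\|y\|_{4/3}\big\}ds
=8C\|y\|_4^{\frac12}\|y\|_{4/3}^{\frac12}.
\]
We apply this to $y=p$ and to each $y=u(\cdot,\sigma)$, noting that $\|u\|_4^{1/2}\|u\|_{4/3}^{1/2}\le C\sqrt\D$.
The gradient of $e^{(t-t_0)D_h\Delta}h(\cdot,t_0)$ is bounded by \eqref{mr}. Duhamel's formula and Fubini's theorem thus yield
\[
\|\nabla h(\cdot,t)\|_\infty\le CLI+CL\int_{t_0}^t\sqrt{\D(\sigma)}\,d\sigma\le CLI.\qedhere
\]
\end{proof}

The following step is the only one that uses the divergence of the integral in \eqref{osg}.

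\begin{lem}\label{osgood}
If \eqref{osg} holds, then $E$ and $B$ are bounded on $(t_0,T)$.
\end{lem}

\begin{proof}
By Lemmas \ref{energy} and \ref{sig} there is $c_1>0$ such that $A(t):=\int_{t_0}^t(\D-c_1L^2I^2)\le c_1$ for all $t$.
The weight $\omega:=1/(LI^2)$ is positive and nonincreasing, with $\omega(t_0)=1$. Therefore
$\int_{t_0}^t\omega A'=\omega(t)A(t)-\int_{t_0}^t\omega'A\le c_1$, which means that
\[
\int_{t_0}^t\frac{\D}{LI^2}\le c_1+c_1\int_{t_0}^tL .
\]
By Young's inequality,
\[
\ln I(t)=\int_{t_0}^t\frac{\sqrt\D}{I}\le\frac12\int_{t_0}^t\Big(\frac\D{LI^2}+L\Big)\le C+C\int_{t_0}^tL .
\]
The bound on $A$ also gives $E\le CL^2I^2$. So $\sigma:=\ln E^2$ satisfies
\[
\sigma(t)\le c_2\Big(1+\ln L(t)+\int_{t_0}^tL\Big).
\]
We now substitute $s=E^2$, integrate by parts, and use Fubini's theorem and the monotonicity of $L$:
\begin{align*}
\int_1^{E(t)^2}\frac{ds}{G(s)}&=\int_{t_0}^t\frac{\sigma'}{L}=\frac{\sigma(t)}{L(t)}+\int_{t_0}^t\frac{\sigma L'}{L^2}\\
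&\le c_2(1+T)+c_2\int_1^\infty\frac{1+\ln y}{y^2}\,dy+c_2\int_{t_0}^tL(s)\Big(\int_s^t\frac{L'}{L^2}\Big)ds
\le c_2(3+2T).
\end{align*}
In view of \eqref{osg}, $E$ is bounded. Hence so are $I$ and $L$, and by Lemma \ref{sig} so is $B$.
\end{proof}

A Moser-type iteration as in \cite{Ali} turns this into a pointwise bound.

\begin{lem}\label{moser}
If \eqref{osg} holds, then $u$ is bounded in $\Omega\times(0,T)$.
\end{lem}

\begin{proof}
Let $y:=1+z$ and $\Theta:=1+u+G(w)$. By Lemma \ref{osgood} and \eqref{gn}, $h$ and $\nabla h$ are bounded and
$\int_{t_0}^T\|\Theta\|_2^2<\infty$. Moreover $f\le C\Theta$ and $|v_t|\le C\Theta$. For $p\ge2$, \eqref{z} gives
\begin{align*}
\frac d{dt}\io e^{\lambda v}y^p&=-p(p-1)\io e^{\lambda v}y^{p-2}\nabla y\cdot(D_u\nabla y-\chi z\nabla h)\\
&\quad+p\io y^{p-1}f+\lambda\io e^{\lambda v}v_t\,(y^p-pzy^{p-1}).
\end{align*}
Thus, with constants independent of $p$,
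\begin{equation}\label{mo}
\frac d{dt}\io e^{\lambda v}y^p+c\,\|y^{p/2}\|_{W^{1,2}(\Omega)}^2\le Cp^2\|\Theta\|_2\,\|y^{p/2}\|_4^2 .
\end{equation}
For $p=2$ we use $\|y\|_4^2\le C\|y\|_{W^{1,2}(\Omega)}\|y\|_2$, Young's inequality and Gronwall's lemma to bound $\|y\|_2$.
Then $\|\Theta\|_2$ is bounded as well. Inserting
$\|y^{p/2}\|_4^2\le C\|y^{p/2}\|_{W^{1,2}(\Omega)}^{3/2}\|y^{p/2}\|_1^{1/2}$ into \eqref{mo}, we obtain
\[
\frac d{dt}\io e^{\lambda v}y^p\le Cp^8\Big(\io y^{p/2}\Big)^2 .
\]
Hence $M_j:=\max\{\|y(\cdot,t_0)\|_\infty,\ \sup_{t_0<t<T}\|y(\cdot,t)\|_{2^j}\}$ satisfies
$M_j\le(C2^{8j})^{2^{-j}}M_{j-1}$ for $j\ge2$. The product of these factors converges, which proves the claim.
\end{proof}

\section{Global extensibility. Proof of Theorem \ref{thm1}}\label{s5}

It remains to control the norms in \eqref{ext}. This step does not require \eqref{osg}.

\begin{lem}\label{crit}
If $T=\tm<\infty$, then $u$ is unbounded in $\Omega\times(0,T)$.
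\end{lem}

\begin{proof}
Suppose that $u$ is bounded. Then $v,z,w$ and $h$ are bounded, by Lemma \ref{basic} and comparison.
By \eqref{mr}, $h\in W^{2,1}_5(\Omega\times(0,T))$ and $\nabla h$ is bounded.
For $t_1<t<T$ let $Q:=\Omega\times(t_1,t)$ and $X:=\|z\|_{W^{2,1}_5(Q)}$. Below, $c$ is independent of $t_1$ and $t$, and
$C(t_1)$ is independent of $t$.

The kinetics have bounded derivatives on the range of the solution. Differentiating the ODEs in $x$ therefore gives
\begin{equation}\label{gradv}
|\nabla v(x,s)|+|\nabla w(x,s)|\le C(t_1)+c\int_{t_1}^s|\nabla z(x,\sigma)|\,d\sigma\qquad\text{for }s\in(t_1,T).
\end{equation}
From $\|\nabla z\|_{10}^2\le c\|z\|_{W^{2,5}(\Omega)}\|z\|_\infty$ and \eqref{gradv} we infer that
\[
\|\nabla z\|_{L^{10}(Q)}\le cX^{1/2},\qquad\|\nabla v\|_{L^{10}(Q)}\le C(t_1)+c(T-t_1)X^{1/2}.
\]
Applying \eqref{mr} to \eqref{z2}, we find that
\[
X\le C(t_1)(1+X^{1/2})+c(T-t_1)X .
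\]
If $t_1$ is close to $T$, this bounds $X$ independently of $t$. Then \eqref{mr} and \eqref{gradv} bound all the norms in
\eqref{ext}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\tm$ were finite, Lemmas \ref{moser} and \ref{crit} would contradict each other. The remaining assertions are contained
in Lemma \ref{loc}.
\end{proof}

\section{Finite-time blow-up. Proof of Theorem \ref{thm2}}\label{s6}

We use mass accumulation functions as in \cite{JL,TW17} and a moment functional in the spirit of \cite{Nagai}.
The difficulty is the time derivative in the signal equation. We deal with it by constructing solutions for which $h$
increases in time and $w$ stays radially decreasing.

Replace $t$, $u$ and $h$ by $D_ut$, $u/D_u$ and $\chi h/D_u$, and multiply $G$ and $\gamma$ by suitable positive constants.
Then \eqref{B} takes the form
\begin{equation}\label{Bn}
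\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla h)-\lambda\nabla\cdot(u\nabla v),\qquad&\tau h_t=\Delta h-\delta h+G(w),\\[1mm]
v_t=-\alpha uv-\gamma wv,&w_t=u,
\end{array}\right.
\end{equation}
with $\tau,\delta>0$ and $\lambda\ge0$. Write $r=|x|$ and $m:=\frac1{2\pi}\io u_0$.
For a large parameter $a$ we put $\Gamma_0:=G(a)$ and choose
\[
w_0:=a(1+\Gamma_0r^2)^{-\frac1{2\kappa}},\qquad v_0:\equiv a^{-3},\qquad
-\Delta h_0+\delta h_0=G(w_0),\quad\partial_\nu h_0=0 .
\]
All statements below hold for sufficiently large $a$, and constants do not depend on $a$.

Since $G(1)a\le\Gamma_0\le G(1)a^\kappa$, we have $\Gamma_0\to\infty$ and $\omega:=\min w_0\ge c\sqrt a\to\infty$ as $a\to\infty$.
In particular $w\ge1$. By \eqref{G},
\begin{equation}\label{d1}
\Gamma_0(1+\Gamma_0r^2)^{-\frac12}\le G(w_0)\le\Gamma_0(1+\Gamma_0r^2)^{-\frac1{2\kappa}} .
\end{equation}
Dominated convergence and elliptic regularity thus show that
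\begin{equation}\label{d2}
\|h_0\|_\infty/\Gamma_0\le C\|G(w_0)\|_2/\Gamma_0\to0\qquad\text{as }a\to\infty .
\end{equation}
Furthermore, $S_0:=-rw_{0r}=\frac{w_0}{\kappa}\cdot\frac{\Gamma_0r^2}{1+\Gamma_0r^2}$ satisfies
\begin{equation}\label{d3}
\frac\omega{2\kappa}\min\{\Gamma_0r^2,1\}\le S_0\le a\min\{\Gamma_0r^2,1\}.
\end{equation}

The solution is classical, and it is radial by uniqueness. Let $T:=\min\{\tm,R^2\}$, and define
\[
U:=\int_0^r\rho u\,d\rho,\qquad Z:=-rh_r,\qquad S:=-rw_r,\qquad Y:=\int_0^r\rho(\tau h_t+\delta h)\,d\rho,
\]
as well as $U_0:=U(\cdot,0)$ and
\[
W(t):=w(0,t),\qquad\Gamma(t):=G(W(t)),\qquad\varrho(t):=\frac1{2\sqrt{\Gamma(t)}} .
\]
The functions $W$, $\Gamma$ and $\Gamma/W$ are continuous and nondecreasing. From \eqref{Bn} we obtain
\begin{align}
U_t&=ru_r+(Z-\lambda rv_r)u=U_{rr}-\frac{U_r}r+(Z-\lambda rv_r)\frac{U_r}r,\label{U}\\
Z&=\int_0^r\rho G(w)\,d\rho-Y,\label{Z1}\\
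\tau Z_t&=Z_{rr}-\frac{Z_r}r-\delta Z+G'(w)S,\label{Z2}\\
rv_r&=v\Big(\alpha(S-S_0)+\gamma\int_0^tS\,ds\Big).\label{vr}
\end{align}
At $t=0$, \eqref{Z2} holds with left-hand side zero. The function $h_t$ solves the Neumann problem for
\begin{equation}\label{ht}
\tau(h_t)_t=\Delta h_t-\delta h_t+G'(w)u
\end{equation}
with zero initial value. So $h_t\ge0$ and $Y\ge0$. In the comparison arguments below the singular coefficient $1/r$ is
harmless, because first derivatives vanish at interior extrema.

Let $T^*$ be the supremum of all $t<T$ such that $S\ge0$ in $[0,R]\times[0,t]$. The function $S/r^2=-w_r/r$ is continuous on
$[0,R]\times[0,T)$ and is positive at $t=0$. Hence $T^*>0$, and $w\le W$ for $t<T^*$.
We first show that until $T^*$ the term $Y$ in \eqref{Z1} is small on the length scale $\varrho(t)$.

\begin{lem}\label{up}
There is $\eta(a)$, with $\eta(a)\to0$ as $a\to\infty$, such that in $[0,R]\times[0,T^*)$,
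\[
0\le Z\le\tfrac12\Gamma r^2,\qquad U\le m\min\{\Gamma r^2,1\},\qquad Y\le\eta(a)\Gamma r^2 .
\]
\end{lem}

\begin{proof}
The function $Z$ vanishes at $r=0$ and $r=R$. Since $S\ge0$, \eqref{Z2} excludes a negative minimum, also at $t=0$.
The upper bound for $Z$ follows from \eqref{Z1}.

Fix $t_1<T^*$, and put $\Gamma_1:=\Gamma(t_1)$ and $W_1:=W(t_1)$. By \eqref{vr} and \eqref{d3},
$-\lambda rv_r\le\lambda\alpha a^{-2}\Gamma_0r^2\le\frac12\Gamma_1r^2$. As $U_r\ge0$, for $t\le t_1$ we obtain
\[
U_t\le U_{rr}-\frac{U_r}r+\Gamma_1rU_r .
\]
The function $\overline U:=2m(1-e^{-\Gamma_1r^2/2})$ solves the corresponding equation, and
$m\min\{\Gamma_1r^2/2,1\}\le\overline U\le m\Gamma_1r^2$. Thus $U\le\overline U$ on the parabolic boundary as soon as
$m\Gamma_0\ge\|u_0\|_\infty$ and $\Gamma_0R^2\ge2$. Comparison and mass conservation give the bound for $U$.

Next let $H:=\int_0^r\rho h_t\,d\rho$ and $\theta:=\frac1{2\kappa}$. For $t\le t_1$ we have
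$G'(w)\le\kappa\Gamma_1/W_1$ and $U\le m(\Gamma_1r^2)^\theta$. So \eqref{ht} implies
\[
\tau H_t\le H_{rr}-\frac{H_r}r+Ar^{2\theta},\qquad A:=\frac{\kappa m\Gamma_1^{1+\theta}}{W_1}.
\]
Integrating \eqref{ht} over $\Omega$ and using $t\le R^2$, we also get $H(R,t)\le AR^{2+2\theta}/\tau$. Consequently
\[
\overline H:=A\Big(\Big(\frac1\tau+\frac1{4\theta}\Big)R^{2\theta}r^2-\frac{r^{2+2\theta}}{4\theta}\Big)\ge0
\]
is a supersolution which dominates $H$ on the parabolic boundary. Since $\Gamma_1^\theta\le CW_1^{1/2}$ and $W_1\ge a$, it follows
that $H\le Ca^{-1/2}\Gamma_1r^2$ for $t\le t_1$. Finally,
$Y=\tau H+\delta\int_0^tH\,ds+\delta\int_0^r\rho h_0\,d\rho$, and \eqref{d2} completes the proof.
\end{proof}

Because $w_t=u$, integrating \eqref{U} in time gives an equation for the slope of $w$:
\begin{equation}\label{S}
S=P-U-\lambda\int_0^tu\,rv_r\,ds,\qquad\text{where }\ P:=S_0+U_0+\int_0^tZu\,ds .
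\end{equation}
For $t<T^*$, the function $P$ is nondecreasing in $t$. We put $c_0:=2^{-\kappa-2}$.

\begin{lem}\label{low}
For $t<T^*$ we have
\begin{equation}\label{hap}
\lambda\int_0^tu|rv_r|\,ds\le a^{-2}P\qquad\text{and}\qquad\tfrac12P-U\le S\le2P .
\end{equation}
Moreover,
\begin{align}
G(w)\ge4c_0\Gamma\quad\text{and}\quad Z\ge c_0\Gamma r^2\qquad&\text{if }r\le\varrho(t),\label{in}\\
G(w)\ge c_0r^{-2}\qquad&\text{if }\varrho(t)\le r\le R.\label{out}
\end{align}
\end{lem}

\begin{proof}
Let $S^*(r,t):=\max_{s\le t}S(r,s)$. By \eqref{vr}, $|rv_r|\le(\alpha+\gamma R^2)vS^*$, and the equation for $v$ gives
$\alpha\int_0^tuv\,ds\le a^{-3}$. Hence $\lambda\int_0^tu|rv_r|\,ds\le\frac12a^{-2}S^*$ for large $a$.
Then \eqref{S} and the monotonicity of $P$ yield $S^*\le2P$, and \eqref{hap} follows.

By \eqref{d3}, Lemma \ref{up} and $\int_0^tu\,ds\le W$,
\[
P\le(a+m)\Gamma_0r^2+\tfrac12W\Gamma r^2\le2W\Gamma r^2 .
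\]
Thus $-w_r\le4W\Gamma r$, and $w\ge W(1-2\Gamma r^2)\ge W/2$ for $r\le\varrho(t)$. By \eqref{G} we get
$G(w)\ge2^{-\kappa}\Gamma=4c_0\Gamma$ there. Then \eqref{Z1} gives $Z\ge(2c_0-\eta(a))\Gamma r^2$, which proves \eqref{in}.

If $\varrho(t)\le r\le\varrho(0)$, then $r=\varrho(s)$ for some $s\le t$, and
$G(w(r,t))\ge G(w(r,s))\ge4c_0\Gamma(s)=c_0r^{-2}$. If $r\ge\varrho(0)$, then \eqref{d1} gives
$G(w)\ge\Gamma_0/(1+\Gamma_0r^2)\ge1/(5r^2)\ge c_0r^{-2}$.
\end{proof}

These lower bounds make $P$ much larger than $U$, so that $w$ cannot lose its monotonicity.

\begin{lem}\label{mono}
We have $T^*=T$.
\end{lem}

\begin{proof}
Let $t<T^*$, and first let $r\le\varrho(t)$. For $s\le t$ we have $r\le\varrho(s)$, so by \eqref{in} and \eqref{G},
\[
Zu\ge c_0r^2G(w)w_s\ge\frac{c_0\omega}\kappa r^2\,\partial_sG(w).
\]
Also $S_0\ge\frac{c_0\omega}{\kappa}r^2G(w_0)$ by \eqref{d3}. Therefore
\[
P(r,t)\ge\frac{c_0\omega}\kappa r^2G(w(r,t))\ge\frac{4c_0^2\omega}\kappa\Gamma(t)r^2 .
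\]
If $r=\varrho(s)$ for some $s\le t$, this gives $P(r,t)\ge P(r,s)\ge c_0^2\omega/\kappa$.
If $r\ge\varrho(0)$, then $P\ge S_0\ge\omega/(8\kappa)$. Altogether, for large $a$,
\[
P\ge\frac{c_0^2\omega}\kappa\min\{\Gamma r^2,1\}\ge4m\min\{\Gamma r^2,1\}.
\]
By \eqref{hap} and Lemma \ref{up}, $S/r^2\ge m\min\{\Gamma_0,R^{-2}\}$ for $t<T^*$.
If $T^*<T$, then by continuity $S$ would remain nonnegative beyond $T^*$, contrary to the definition of $T^*$.
\end{proof}

By \eqref{out}, every dyadic annulus outside the core $\{r\le\varrho(t)\}$ contributes a fixed amount to the integral
in \eqref{Z1}. This produces a strong inward drift.

\begin{lem}\label{drift}
Let $y(r):=1-r^2/R^2$. There is $N>1$, independent of $a$, such that $Z\ge8y$ whenever $t<T$ and $N\varrho(t)\le r\le R$.
\end{lem}

\begin{proof}
The function $\underline Z(r):=e^{-\sqrt\delta r}-e^{-\sqrt\delta R}$ satisfies
\[
\underline Z''-\frac{\underline Z'}r-\delta\underline Z\ge0,\qquad c_1y\le\underline Z\le1,\qquad
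c_1:=\tfrac12\sqrt\delta Re^{-\sqrt\delta R}.
\]
Put $\Lambda:=8/c_1$, and define $N$ by $c_0\ln N=\Lambda+1$. For large $a$ we have $N\varrho(0)<R$ and $\eta(a)N^2\le4$.
Then \eqref{Z1}, \eqref{out} and Lemma \ref{up} give
\[
Z(N\varrho(t),t)\ge c_0\ln N-\tfrac14\eta(a)N^2\ge\Lambda .
\]
So $Z-\Lambda\underline Z\ge0$ for $r=N\varrho(t)$ and for $r=R$. Suppose that this difference has a negative minimum on
$\{(r,s):0\le s\le t,\ N\varrho(s)\le r\le R\}$. At that point $N\varrho(s)<r<R$, and the right-hand side of \eqref{Z2} is positive.
But the left-hand side is nonpositive there, because $\varrho$ is continuous and because that side vanishes for $s=0$.
This contradiction shows that $Z\ge\Lambda\underline Z\ge8y$.
\end{proof}

The cells must therefore spend a fixed fraction of their time near the core. Since they deposit $w$ while they are there,
the total amount of this time is limited by the Osgood integral.

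\begin{proof}[Proof of Theorem \ref{thm2}]
Let $q(x):=\frac{r^2}2-\frac{r^4}{4R^2}\ge0$. Then $\nabla q=yx$ vanishes on $\pO$, and $\Delta q=4y-2$. Hence
\[
\frac d{dt}\io uq=\io u\,(4y-2-Zy)+\lambda\io u\,rv_r\,y .
\]
By \eqref{hap} and \eqref{d3}, the integral of the last term over $(0,t)$ is at most
\[
a^{-2}\io yP(\cdot,t)\le\frac{2|\Omega|}a+\frac12\int_0^t\io uZy .
\]
By Lemma \ref{drift}, $4y-2-\frac12Zy\le4y-2-4y^2\le-1$ if $r\ge N\varrho$. Elsewhere this expression is at most $2$.
Consequently, for all $t<T$,
\begin{equation}\label{mom}
t\io u_0\le\frac12\io|x|^2u_0+\frac{2|\Omega|}a+3\int_0^t\int_{\{|x|<N\varrho(s)\}}w_s\,dx\,ds .
\end{equation}
For fixed $x\ne0$, the times $s$ with $|x|<N\varrho(s)$ form an interval. On it,
$w(x,s)\le W(s)\le G^{-1}\big(\frac{N^2}{4|x|^2}\big)$, where $G^{-1}$ is the inverse of $G|_{[1,\infty)}$.
By Fubini's theorem and the substitution $|x|^2=N^2/(4G(\sigma))$, the double integral in \eqref{mom} is at most
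\[
\int_{\{|x|<N\varrho(0)\}}G^{-1}\Big(\frac{N^2}{4|x|^2}\Big)dx
=\frac{\pi N^2}4\int_a^\infty\frac{\sigma G'(\sigma)}{G(\sigma)^2}\,d\sigma
\le\frac{\pi\kappa N^2}4\int_a^\infty\frac{d\sigma}{G(\sigma)} .
\]
This tends to zero as $a\to\infty$, so that
\[
\min\{\tm,R^2\}\le\frac{\io|x|^2u_0}{2\io u_0}+o(1)\le\frac{R^2}2+o(1).
\]
For large $a$ the minimum therefore equals $\tm$. Undoing the rescaling gives the stated bound for $\tm$, and $u$ is unbounded
by Lemma \ref{crit}.
\end{proof}

\section{Discussion}

The threshold has a simple heuristic explanation. If $W$ is the peak value of $w$, the signal confines the cells to a region
of area about $1/G(W)$. The peak cell density is then proportional to $G(W)$, and so $W'\approx cG(W)$.
Solutions of this ODE are global precisely when \eqref{osg} holds. The cell mass enters only through $c$, which agrees with the
absence of a critical mass in Theorem \ref{thm2}. In this sense a non-motile intermediate compensates for a logarithmic
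excess in signal production, but for no power.

Some matters are not settled here. In Theorem \ref{thm1}, the parts of tissue degradation that grow linearly in $u$, or that are
unbounded in $h$, must have the form $-\alpha uv-k(h)v$. We do not know whether mere growth bounds would suffice for them.
Theorem \ref{thm2} shows that \eqref{osg} is optimal for the class \eqref{0} and for the system \eqref{B}, but it does not
assert blow-up for every member of the class. Finally, our estimates are local in time and are restricted to two dimensions.

\end{document}
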